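\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Chern-Weil-Lecomte map via the cone of an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the Chern-Weil-Lecomte theorem for $L_\infty$-algebras, due to Herrera-Carmona and Ortiz. An invariant polynomial is itself a cocycle on the cone of the extension, and each section identifies the cone with the product of the base and a contractible complex. The theorem follows from these two observations, with no use of the Bianchi identity, the variation of the curvature or integration along a path of sections.
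\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristic classes of a principal bundle can be computed by evaluating invariant polynomials on the curvature of a connection. Lecomte \cite{Lecomte} showed that the same recipe applies to any extension of Lie algebras, with a linear section in the role of the connection. Herrera-Carmona and Ortiz \cite{HO} carried the construction over to extensions of $L_\infty$-algebras
$$0\to\n\to\hat\g\to\g\to 0,$$
with coefficients in a representation up to homotopy $\V$ of $\g$. A linear section $h$ has a \textbf{curvature} $K_h\in C^1(\g,\n[1])$, and their main result \cite[Thm.~4.8]{HO} reads as follows.

\begin{theorem*}
For every $k\geq 0$ and every $f\in\uHom^{\bullet}(\wedge^k\n[1],\V)^{\hat\g}$:
\begin{enumerate}
\item the cochain $f_{K_h}=f\circ K_h^{\wedge k}$ is a cocycle in $C(\g,\V)$;
\item its class in $H^{\bullet+k}(\g,\V)$ is the same for all sections $h$.
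\end{enumerate}
\end{theorem*}

The proof in \cite{HO} is by transgression, as is Wagner's proof for Lie algebras \cite{Wagner}. It needs tensor products of representations up to homotopy, a Leibniz rule for cochain products, a Bianchi identity and a formula for the derivative of the curvature along a path of sections, which is then integrated.

In this paper we prove the theorem without these four results. We work with the \textbf{cone} $E$ of the inclusion $\n\to\hat\g$, an $L_\infty$-algebra with a projection $p$ onto $\g$, and we make two observations.
\begin{itemize}
\item The invariance of $f$ says that $f$ is a cocycle on $E$. This cocycle involves no section.
\item A section $h$ gives an isomorphism of $E$ with the product of $\g$ and a contractible complex. Hence $p^*$ is invertible in cohomology, and $p$ has an $L_\infty$-section $\sigma_h$.
\end{itemize}
Up to a constant, $f_{K_h}$ is the pullback of $f$ by $\sigma_h$. So it is a cocycle, and its class is $(p^*)^{-1}[f]$, whatever $h$ is. Once the cone is defined, the Jacobi identities are used only in the form $d^2=0$.

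The ingredients have well-known antecedents. The cone is a relative version of the Weil algebra of Cartan \cite{Cartan}; see \cite{SSS} for the Weil algebra of an $L_\infty$-algebra. Our isomorphism is dual to the change of generators that makes the Weil algebra visibly acyclic. It is also an explicit instance of the splitting of acyclic fibrations, see Rogers \cite[Lemma~7.4]{Rogers1} and \cite[Lemma~6.8]{Rogers2}. The closest earlier work is that of Kotov and Strobl \cite{KS}, who recover Lecomte's classes for Lie algebras from a chain map on $S(\n^*)\otimes\wedge\hat\g^*$. Our $\sigma_h$ is the analogue of their field strength map. In their general theory, the chain property of that map is verified on generators and sections are compared through homotopies. Our contribution is to obtain both parts of the theorem from a single isomorphism, in the full generality of \cite{HO}. All the steps are proved below.

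The paper is arranged as follows. Sections 2 and 3 fix conventions and show that a contractible factor does not change cohomology. Section 4 introduces the cone and proves the theorem. For completeness, Section 5 gives a short proof, by a standard argument, of the invariance theorem \cite[Thm.~3.27]{HO}, which Section 4 does not use.

\section{Background material}

Our sign conventions are those of \cite{HO}. The facts recalled in this section are standard, see \cite{Kontsevich,Reinhold,Rogers1}.

\subsection{Graded vector spaces}

Vector spaces are $\mathbb{Z}$-graded, of arbitrary dimension, over a field $\kk$ of characteristic zero. We write $\uHom^{j}(U,W)$ for the space of all linear maps of degree $j$, and we use the Koszul rule $(a\otimes b)(u\otimes v)=(-1)^{|b||u|}a(u)\otimes b(v)$.

The \textbf{symmetric algebra} $S(U)=\bigoplus_{m\geq0}S^m(U)$ has the product $\vee$ and the unshuffle coproduct $\Delta$. We denote their iterates by $\mu_m:S(U)^{\otimes m}\to S(U)$ and $\Delta_m:S(U)\to S(U)^{\otimes m}$, with $\mu_0$ the unit and $\Delta_0$ the counit. The projection onto $S^1(U)=U$ is denoted by $\pr$.

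\subsection{$L_\infty$-algebras}\label{sec:Linfty}

An \textbf{$L_\infty$-structure} on $\g$ is a degree one map $\lambda_U:S(U)\to U$, where $U=\g[1]$, such that $\lambda_U(1)=0$ and the coderivation $d_U=\mu_2(\lambda_U\otimes\id)\Delta$ squares to zero. In particular
\begin{equation}\label{eq:jacobi}
\pr\circ d_U=\lambda_U,\qquad \lambda_U\circ d_U=0.
\end{equation}
Only the shifted space will appear, so we also call $U$ an $L_\infty$-algebra. A complex is an $L_\infty$-algebra whose only bracket is its differential. The \textbf{product} $U\times W$ is the space $U\oplus W$ with vanishing mixed brackets.

Let $(A,d_A)$ be a differential graded commutative algebra. The $A$-multilinear extension $\lambda'$ of $\lambda_U$ to $A\otimes U$ satisfies the Jacobi identities, and $d_A\otimes\id$ is a square zero derivation of its brackets. Hence $\lambda'+(d_A\otimes\id)\circ\pr$ is an $L_\infty$-structure on $A\otimes U$, as in \cite{Getzler}.

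\subsection{$L_\infty$-algebra morphisms}

An \textbf{$L_\infty$-morphism} $U\to W$ is a coalgebra morphism $F:S(U)\to S(W)$ with $F(1)=1$ and $Fd_U=d_WF$. We use the following facts.
\begin{enumerate}
\item[(M1)] Every degree zero map $y:S(U)\to W$ with $y(1)=0$ equals $\pr\circ F$ for a unique coalgebra morphism $F$ with $F(1)=1$, namely
$$F=\sum_{m\geq0}\frac1{m!}\,\mu_m\circ y^{\otimes m}\circ\Delta_m .$$
\item[(M2)] This $F$ is an $L_\infty$-morphism if and only if $y\circ d_U=\lambda_W\circ F$.
\item[(M3)] If the \textbf{linear part} $y|_U$ is bijective, then so is $F$.
\end{enumerate}
A degree zero linear map $g:U\to W$ defines the coalgebra morphism $S(g)$, with projection $g\circ\pr$. It is a \textbf{strict} $L_\infty$-morphism if $g\lambda_U=\lambda_WS(g)$.

\section{$L_\infty$-algebra cohomology}

\subsection{Representations up to homotopy}

A \textbf{representation up to homotopy} (or \textbf{ruth}) of $U$ on $\V$ is a degree one map $\rho:S(U)\otimes\V\to\V$ with $\rho(d_U\otimes\id)+\rho(\id\otimes\rho)(\Delta\otimes\id)=0$. Its cochain complex is $C(U,\V)=\uHom(S(U),\V)$, with differential
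\begin{equation}\label{eq:D}
Da=\rho\circ(\id\otimes a)\circ\Delta-(-1)^{|a|}a\circ d_U .
\end{equation}
The cohomology is denoted by $H(U,\V)$. For $U=\g[1]$ we also write $C(\g,\V)$ and $H(\g,\V)$.

An $L_\infty$-morphism $F:U'\to U$ pulls $\rho$ back to the ruth $\rho\circ(F\otimes\id)$ of $U'$. Since $F$ commutes with $\Delta$ and $d$, the map $F^*a=a\circ F$ is a cochain map $C(U,\V)\to C(U',\V)$. In what follows, an $L_\infty$-algebra that maps to $U$ always acts on $\V$ by pullback.

\subsection{Contractible factors}

Given a graded vector space $N$, let $\eps N$ be a copy of $N$ with $|\eps n|=|n|-1$. We regard the complex
\begin{equation}\label{eq:Z}
Z=N\oplus\eps N,\qquad \delta(n'+\eps n)=n,
\end{equation}
as an $L_\infty$-algebra whose only bracket is $\delta$.

\begin{lemma}\label{lem:factor}
Let $\V$ be a ruth of $B$ and $q:B\times Z\to B$ the projection. Then $q^*:C(B,\V)\to C(B\times Z,\V)$ is a quasi-isomorphism.
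\end{lemma}

\begin{proof}
The map $d_Z$ is the derivation of $S(Z)$ extending $\delta$. Let $\kappa$ be the derivation extending $n'+\eps n\mapsto\eps n'$. Then $d_Z\kappa+\kappa d_Z$ is multiplication by $m$ on $S^m(Z)$, so $S(Z)$ is the direct sum of $\kk$ and a contractible complex.

For $a\in C(B\times Z,\V)$ and $u\in S(Z)$, put $a_u=a(u\vee\cdot\,)\in C(B,\V)$. By \eqref{eq:D},
$$(Da)_u=D(a_u)-(-1)^{|a|}a_{d_Zu}.$$
Thus $C(B\times Z,\V)$ is the complex $\uHom(S(Z),C(B,\V))$. The map $q^*$ is the inclusion of the summand $\uHom(\kk,C(B,\V))$, and the other summand is contractible.
\end{proof}

\section{Extensions of $L_\infty$-algebras and the Chern-Weil-Lecomte map}

\subsection{Extensions of $L_\infty$-algebras}

Fix an \textbf{extension}, that is, an exact sequence of strict $L_\infty$-morphisms
$$0\to N\to L\xrightarrow{\ \pi\ }B\to0,\qquad N=\n[1],\quad L=\hat\g[1],\quad B=\g[1],$$
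and a ruth $(\V,\rho)$ of $B$. A \textbf{section} is a degree zero linear map $h:B\to L$ with $\pi h=\id$, and its \textbf{curvature} is
$$K_h=\lambda_L\circ S(h)-h\circ\lambda_B .$$
Since $\pi\lambda_L=\lambda_BS(\pi)$, the map $K_h$ takes values in $N$. For the same reason $\lambda_L(s\vee n)\in N$ whenever $s\in S(L)$ and $n\in N$. Each homogeneous $s\in S(L)$ therefore defines two operators of degree $|s|+1$,
$$\ad_s:N\to N,\quad n\mapsto\lambda_L(s\vee n),\qquad\qquad \rho_s:\V\to\V,\quad v\mapsto\rho(S(\pi)s\otimes v).$$
We let $\ad_s$ act on $N^{\otimes k}$, and on its quotient $\wedge^kN$, as $\sum\id\otimes\cdots\otimes\ad_s\otimes\cdots\otimes\id$.

\begin{definition}
A homogeneous map $f:\wedge^kN\to\V$ is \textbf{invariant} if
\begin{equation}\label{eq:inv}
f\circ\ad_s=(-1)^{|f|(|s|+1)}\rho_s\circ f
\end{equation}
for every homogeneous $s\in S(L)$. These maps span $\uHom^\bullet(\wedge^k\n[1],\V)^{\hat\g}$.
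\end{definition}

In the terminology of \cite{HO}, this says that $f$ is a ruth map, the sign being the Koszul sign that comes from shifting $\V$ by $|f|$. Viewing $f$ as a map on $N^{\otimes k}$, we set
$$f_{K_h}=f\circ K_h^{\wedge k}=f\circ K_h^{\otimes k}\circ\Delta_k\in C^{|f|+k}(B,\V).$$

\subsection{The cone of an extension}

Let $A=\kk\oplus\kk\eps$, with $|\eps|=-1$, $\eps^2=0$ and $d_A\eps=1$. By \S\ref{sec:Linfty}, $A\otimes L=L\oplus\eps L$ is an $L_\infty$-algebra. As $\ad_s$ preserves $N$, the subspace $L\oplus\eps N$ is closed under its brackets.

\begin{definition}
The \textbf{cone} of the extension is the $L_\infty$-algebra $E=L\oplus\eps N$.
\end{definition}

Write $r(l+\eps n)=l$ and $\delta(l+\eps n)=n$. Then $\lambda_E=\lambda'+\delta\circ\pr$, where
$$\lambda'(s)=\lambda_L(s),\qquad \lambda'(s\vee\eps n)=(-1)^{|s|+1}\eps\ad_s(n)\qquad(s\in S(L),\ n\in N),$$
and $\lambda'$ vanishes on monomials with two or more factors in $\eps N$. In particular
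\begin{equation}\label{eq:r}
r\circ\lambda_E=\lambda_L\circ S(r)+\delta\circ\pr .
\end{equation}
Applying $\pi$ to \eqref{eq:r} shows that $p=\pi r:E\to B$ is a strict $L_\infty$-morphism.

The d\'ecalage map $e=\mu_k\circ\eps^{\otimes k}$ is an isomorphism $\wedge^kN\to S^k(\eps N)$ of degree $-k$. Given $f:\wedge^kN\to\V$, we define $f^\sharp\in C^{|f|+k}(E,\V)$ by $f^\sharp\circ e=f$ on $S^k(\eps N)$, and by zero on all the other summands of $S(E)=\bigoplus_{i,j} S^i(L)\vee S^j(\eps N)$.

\begin{proposition}\label{prop:cocycle}
If $f$ is invariant, then $f^\sharp$ is a cocycle.
\end{proposition}

\begin{proof}
Fix a homogeneous $s\in S(L)$, and let $\ad'_s$ be the derivation of $S(\eps N)$ extending $\eps n\mapsto\lambda'(s\vee\eps n)$. From $\ad'_s\eps=(-1)^{|s|+1}\eps\ad_s$ we get $\ad'_se=(-1)^{k(|s|+1)}e\ad_s$. So \eqref{eq:inv} becomes
\begin{equation}\label{eq:inv2}
f^\sharp\circ\ad'_s=(-1)^{|f^\sharp|(|s|+1)}\rho_s\circ f^\sharp\quad\text{on }S(\eps N).
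\end{equation}
Now let $u\in S(\eps N)$. The map $S(p)$ kills monomials with a factor in $\eps N$, and $f^\sharp$ kills those with a factor in $L$. Hence $s\otimes u$ is the only term of $\Delta(s\vee u)$ that contributes to \eqref{eq:D}. Likewise, a term of $d_E(s\vee u)$ contributes only if it comes from applying $\lambda'$ to all of $s$ and one factor of $u$. These terms add up to $\ad'_s(u)$. Therefore
$$Df^\sharp(s\vee u)=(-1)^{|f^\sharp||s|}\rho_sf^\sharp(u)-(-1)^{|f^\sharp|}f^\sharp(\ad'_su),$$
which is zero by \eqref{eq:inv2}.
\end{proof}

Let $Z$ be the complex \eqref{eq:Z}. A section $h$ gives a projection $\theta=r-hp:E\to N$. We define a degree zero map $\psi:S(E)\to B\oplus Z$ by its components
$$\psi_B=p\circ\pr,\qquad \psi_Z=\theta\circ\pr+\eps\,\theta\circ\lambda_E .$$
Let $\Psi_h$ be the coalgebra morphism with projection $\psi$.

\begin{proposition}\label{prop:split}
The map $\Psi_h$ is an $L_\infty$-isomorphism $E\to B\times Z$, and $S(q)\Psi_h=S(p)$.
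\end{proposition}

\begin{proof}
The identity $S(q)\Psi_h=S(p)$ holds by (M1). So the $B$-component of the equation in (M2) says that $p$ is a morphism, which we know. The $Z$-component is $\psi_Zd_E=\delta\psi_Z$, and by \eqref{eq:jacobi} both sides equal $\theta\lambda_E$. The linear part of $\Psi_h$ is
$$l+\eps n\longmapsto\big(\pi l,\ l-h\pi l,\ \eps(n+\theta\lambda_L(l))\big)\in B\oplus N\oplus\eps N .$$
The first two entries determine an isomorphism $L\cong B\oplus N$, so this map is bijective and (M3) applies.
\end{proof}

\subsection{Chern-Weil-Lecomte map}

We can now prove the theorem of the introduction, in a more precise form.

\begin{theorem}\label{thm:main}
The map $p^*:H(B,\V)\to H(E,\V)$ is an isomorphism. For every invariant $f:\wedge^kN\to\V$ and every section $h$, the cochain $f_{K_h}$ is a cocycle and
$$[f_{K_h}]=(-1)^{k(k+1)/2}\,k!\;(p^*)^{-1}[f^\sharp].$$
In particular, $[f_{K_h}]\in H^{|f|+k}(\g,\V)$ does not depend on $h$.
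\end{theorem}

\begin{proof}
Let $h$ be any section. By Proposition \ref{prop:split} we have $p^*=\Psi_h^*q^*$, which is a quasi-isomorphism by Lemma \ref{lem:factor}. Let $j:B\to B\times Z$ be the inclusion, and consider the $L_\infty$-morphism
$$\sigma_h=\Psi_h^{-1}\circ S(j):B\to E .$$
It satisfies $S(p)\sigma_h=\id$, so $\sigma_h^*=(p^*)^{-1}$ in cohomology.

We determine $y=\pr\circ\sigma_h$. The $B$- and $N$-components of $\psi\sigma_h=j\circ\pr$ give $py=\pr$ and $\theta y=0$. Hence $ry=h\circ\pr$, that is, $S(r)\sigma_h=S(h)$. Applying $r$ to the equation $yd_B=\lambda_E\sigma_h$ and using \eqref{eq:r}, we find $h\lambda_B=\lambda_LS(h)+\delta y$. So $\delta y=-K_h$ and
$$y=h\circ\pr-\eps K_h .$$
Since $f^\sharp$ is supported on $S^k(\eps N)$, the formula in (M1) yields
$$\sigma_h^*f^\sharp=\frac1{k!}\,f^\sharp\circ\mu_k\circ(-\eps K_h)^{\otimes k}\circ\Delta_k=\frac{(-1)^{k(k+1)/2}}{k!}\,f_{K_h},$$
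where we used $(\eps K_h)^{\otimes k}=(-1)^{k(k-1)/2}\eps^{\otimes k}\circ K_h^{\otimes k}$. By Proposition \ref{prop:cocycle}, the left hand side is a cocycle, and its class is $(p^*)^{-1}[f^\sharp]$.
\end{proof}

The \textbf{Chern-Weil-Lecomte map} $cw(f)=[f_{K_h}]$ thus has a definition in which no section is chosen.

\begin{remark}
We used only the $L$-component of the equation $yd_B=\lambda_E\sigma_h$. Its $\eps N$-component is the Bianchi identity \cite[Thm.~4.6]{HO}, which is therefore a by-product of the proof.
\end{remark}

\begin{example}[\textbf{Extensions of Lie algebras}]
If $\hat\g$ is a Lie algebra, the cone is the strict Lie 2-algebra of the crossed module $\n\hookrightarrow\hat\g$. In finite dimensions its cochain complex is $\wedge\hat\g^*\otimes S(\n^*)\otimes\V$, and $f^\sharp$ is the polynomial $f$ placed in $S^k(\n^*)\otimes\V$. For $\g=0$ and $\V=\kk$ this complex is the Weil algebra of $\n$, and the first assertion of Theorem \ref{thm:main} is its acyclicity.
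\end{example}

\section{Invariance of the $L_\infty$-algebra cohomology}

A ruth $(\V,\rho)$ has an underlying complex, with differential $\rho(1\otimes\cdot\,)$. The following is \cite[Thm.~3.27]{HO}. We use the same filtration as \cite{HO}, but no $L_\infty$-homotopy inverse. The argument is the usual one, compare \cite[\S5]{Manetti}.

\begin{theorem}
Let $(\V,\rho)$ and $(\V',\rho')$ be ruths of $U$ and $U'$. Let $F:U\to U'$ be an $L_\infty$-morphism and $\varphi:\V'\to\V$ a degree zero map with $\varphi\rho'(F\otimes\id)=\rho(\id\otimes\varphi)$. If $\varphi$ and the linear part $F_1$ are quasi-isomorphisms, then so is
$$C(U',\V')\to C(U,\V),\qquad a\mapsto\varphi\circ a\circ F.$$
\end{theorem}

\begin{proof}
This is a cochain map by \eqref{eq:D}. In each degree, $C(U,\V)$ is the product of the spaces $\uHom(S^m(U),\V)$, $m\geq0$, and likewise for $U'$. The differentials and the map above do not decrease $m$. The parts of the differentials that preserve $m$ are induced by the underlying complexes, and the corresponding part of the map is $a\mapsto\varphi\circ a\circ S^m(F_1)$.

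In characteristic zero, $S^m(F_1)$ is a direct summand of $F_1^{\otimes m}$, so it is a quasi-isomorphism by the K\"unneth formula. Over a field, $S^m(F_1)$ and $\varphi$ are then homotopy equivalences, and so is $a\mapsto\varphi\circ a\circ S^m(F_1)$.

It follows that the mapping cone is a product $\prod_mM_m$ with a triangular differential $\partial$ whose diagonal blocks are acyclic. Given a cocycle $z$, we can therefore choose successively $b_m\in M_m$ so that $z-\partial(b_0+\dots+b_m)$ has no components in $M_0,\dots,M_m$. Then $z=\partial b$ with $b=(b_m)_{m\geq0}$, so the mapping cone is acyclic.
\end{proof}

\end{document}
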